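\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}{Construction}[section]
\newtheorem{problem}{Problem}

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{The Graham--Pollak bound is exact\\ for all large complete multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bp(\lambda K_n)$ be the least number of complete bipartite graphs that cover every edge of $K_n$ exactly $\lambda$ times. The argument behind the Graham--Pollak theorem gives $\bp(\lambda K_n)\ge n-1$. In 1993 de Caen, Gregory and Pritikin conjectured that equality holds for every fixed $\lambda$ and all large $n$. This was known for $\lambda\le 18$, and asymptotically for every $\lambda$.

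We prove the conjecture, using repeated extension by affine planes and substitution of disjoint copies. For $\lambda\ge2$ we show that $\bp(\lambda K_n)$ is
\begin{itemize}
\item equal to $n-1$ if $n\equiv 1 \pmod m$, for an explicit $m=m(\lambda)<\lambda^2$,
\item less than $n+\lambda^2$ for every $n$,
\item equal to $n-1$ for every $n\ge 2\lambda^8$.
\end{itemize}
\end{abstract}

\section{Introduction, results}

Graham and Pollak~\cite{GP} proved that the edge set of $K_n$ cannot be partitioned into fewer than $n-1$ complete bipartite graphs (\emph{bicliques}). Stars show that $n-1$ bicliques are enough. For a short proof see Tverberg~\cite{Tv}, and for variants of the problem see Cioab\u{a} and Tait~\cite{CT} and Huang and Sudakov~\cite{HS}.

A \emph{$\lambda$-partition of order $n$} is a list of bicliques on $n$ vertices, repetitions allowed, in which every pair of vertices is an edge of exactly $\lambda$ members. The least length of such a list is denoted by $\bp(\lambda K_n)$. Pritikin~\cite{Pr} showed that the bound
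\begin{equation}\label{gp}
\bp(\lambda K_n)\ge n-1
\end{equation}
holds for every $\lambda\ge1$. We call a $\lambda$-partition \emph{exact} if it has $n-1$ members. Repeating the stars $\lambda$ times takes $\lambda(n-1)$ bicliques, so it is not evident that exact partitions exist when $\lambda>1$.

De Caen, Gregory and Pritikin~\cite{CGP} conjectured that for every $\lambda$ there are exact $\lambda$-partitions of all sufficiently large orders. They verified this for $\lambda\le18$ with constructions from design theory. Rohatgi, Urschel and Wellens~\cite{RUW} proved the asymptotic version, $\bp(\lambda K_n)=(1+o(1))n$ for every fixed $\lambda$. These are the strongest earlier results that we know of. Here we prove the conjecture, with a threshold polynomial in $\lambda$.

Our method has parallels in the work of F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} on $1$-cross intersecting set pair systems, which are the duals of certain biclique partitions. They enlarge a system in two ways: by attaching a disjoint copy of another system to each of its pairs, and by combining it with the parallel classes of an affine plane, a step that can be repeated. We use two similar operations. In our setting the affine plane multiplies $\lambda$, and the disjoint copies make room for additional vertices.

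The four subsections below state the results. Section~\ref{notation} fixes the notation, Section~\ref{basic} proves two standard facts, and Section~\ref{constructions} contains the constructions. Open problems are collected in Section~\ref{open}.

\subsection{The lower bound and substitution}

We start with two known facts, see~\cite{Pr,CGP}. Their short proofs are included to keep the paper self-contained. The first one is~\eqref{gp}.

\begin{restatable}{prop}{proplower}\label{lower}
Every $\lambda$-partition of order $n$ has at least $n-1$ members.
\end{restatable}

The second one says that the sizes of exact $\lambda$-partitions are closed under addition.

\begin{restatable}{prop}{propsub}\label{sub}
If there are exact $\lambda$-partitions of orders $a+1$ and $b+1$, then there is one of order $a+b+1$.
\end{restatable}

To prove the conjecture it is therefore enough to find, for each $\lambda$, two exact $\lambda$-partitions whose sizes are coprime.

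\subsection{Exact partitions for every multiplicity}

Write $\lambda\ge2$ as a product of primes $q_1q_2\cdots q_s$, not necessarily distinct, and put
$$m(\lambda)=(q_1^2-1)(q_2^2-1)\cdots(q_s^2-1).$$
Since $q<q^2-1<q^2$ for every prime $q$, we have
\begin{equation}\label{mbounds}
\lambda<m(\lambda)<\lambda^2.
\end{equation}

\begin{restatable}{thm}{thmprog}\label{prog}
Let $\lambda\ge2$. If $n\equiv1\pmod{m(\lambda)}$, then $\bp(\lambda K_n)=n-1$.
\end{restatable}

Deleting vertices from a $\lambda$-partition leaves a $\lambda$-partition. Rounding $n$ up to the next order covered by Theorem~\ref{prog} thus replaces the error term $o(n)$ of~\cite{RUW} by a constant.

\begin{coroll}\label{const}
For all $\lambda\ge2$ and $n\ge2$ we have
$\bp(\lambda K_n)\le n+m(\lambda)-2<n+\lambda^2$.
\end{coroll}

\subsection{Exact partitions of all large orders}

The second exact partition has size $-1$ modulo $m(\lambda)$.

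\begin{restatable}{thm}{thmsecond}\label{second}
Let $\lambda\ge2$ and $m=m(\lambda)$. There is an exact $\lambda$-partition of order $2m^3-m^2$.
\end{restatable}

Together with Theorem~\ref{prog}, this gives our main result.

\begin{restatable}{thm}{thmmain}\label{main}
Let $\lambda\ge2$. Then $\bp(\lambda K_n)=n-1$ for every $n\ge 2m(\lambda)^4$, and in particular for every $n\ge2\lambda^8$.
\end{restatable}

\subsection{Biclique partitions and set pair systems}

Let $(X_t,Y_t)$, $t\in I$, be the pairs of sides of some bicliques on the vertex set $\{1,\dots,n\}$. Put $A_i=\{t: i\in X_t\}$ and $B_i=\{t:i\in Y_t\}$. The bicliques form a $\lambda$-partition if and only if
\begin{equation}\label{sps}
A_i\cap B_i=\emptyset\quad\text{and}\quad |A_i\cap B_j|+|A_j\cap B_i|=\lambda\qquad(i\ne j).
\end{equation}
Conversely, every set pair system on the ground set $I$ that satisfies~\eqref{sps} arises in this way. So Proposition~\ref{lower} and Theorem~\ref{main} have the following dual form.

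\begin{coroll}
Let $\lambda\ge2$ and $g\ge2\lambda^8$. The maximum number of set pairs $(A_i,B_i)$ on a $g$-element ground set that satisfy~\eqref{sps} is $g+1$.
\end{coroll}

The $1$-cross intersecting systems of~\cite{FGK} are those solutions of~\eqref{sps} with $\lambda=2$ in which both terms equal $1$. They have at most $g$ pairs~\cite[Proposition~1.3]{FGK}.

\section{Notation and general setting}\label{notation}

A biclique on a finite set $V$ is written as an ordered pair $(X,Y)$ of disjoint subsets of $V$, its \emph{sides}. It \emph{separates} two vertices if one of them is in $X$ and the other is in $Y$. We allow empty sides. This does not affect $\bp(\lambda K_n)$, because a biclique with an empty side separates nothing.

For a family $(X_t,Y_t)_{t\in I}$ and $u,v\in V$, let
$$s(u,v)=|\{t\in I: u\in X_t,\ v\in Y_t\}|.$$
Then $s(u,u)=0$, and the family is a $\lambda$-partition if and only if $s(u,v)+s(v,u)=\lambda$ for all $u\ne v$.

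The constructions carry some additional structure. A \emph{$\lambda$-seed of size $m$} is a family of bicliques $(X_t,Y_t)_{t\in I}$ on a set $V$, where $|V|=|I|=m$, together with two index sets $T\subseteq C\subseteq I$, such that
\begin{enumerate}[i)]
\item the family is a $\lambda$-partition of $V$,
\item every $v\in V$ lies in exactly $\lambda$ of the sets $X_t$,
\item $|T|=\lambda$, and every $v\in V$ satisfies
\begin{equation}\label{balance}
|\{t\in C: v\in X_t\}|+|\{t\in T: v\in Y_t\}|=\lambda.
\end{equation}
\end{enumerate}
The \emph{completion} of a seed is obtained by putting one new vertex $\infty$ into every set $Y_t$.

\begin{lemma}\label{completion}
The completion of a $\lambda$-seed of size $m$ is an exact $\lambda$-partition of order $m+1$, and all of its vertices satisfy~\eqref{balance}.
\end{lemma}

\begin{proof}
By ii), the vertex $\infty$ is separated exactly $\lambda$ times from each $v\in V$. The other pairs are covered by i), and there are $m$ bicliques. For $v=\infty$ the left side of~\eqref{balance} is $0+|T|=\lambda$.
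\end{proof}

Conditions i) and ii) suffice for Theorem~\ref{prog}. Condition iii) will be used for Theorem~\ref{second}.

\section{The lower bound and substitution -- proofs}\label{basic}

\proplower*

\begin{proof}
We follow~\cite{Tv,Pr}. For $x\in\RR^V$ and $S\subseteq V$ write $x(S)=\sum_{v\in S}x_v$. Suppose that a $\lambda$-partition $(X_t,Y_t)_{t\in I}$ of an $n$-set $V$ has at most $n-2$ members. The equations $x(V)=0$ and $x(X_t)=0$, $t\in I$, number at most $n-1$, so they have a nonzero solution. For this solution
$$0=2\sum_{t\in I}x(X_t)\,x(Y_t)=\lambda\Bigl(x(V)^2-\sum_{v\in V}x_v^2\Bigr)<0,$$
a contradiction.
\end{proof}

\propsub*

\begin{proof}
Take exact $\lambda$-partitions on disjoint sets $V$ and $W$ of sizes $a+1$ and $b+1$, and fix $w\in V$. In every side of the first partition that contains $w$, replace $w$ by the whole set $W$. Then add the bicliques of the second partition, unchanged.

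We get $a+b$ bicliques on the $a+b+1$ vertices of $(V\setminus\{w\})\cup W$. A pair inside $W$ is separated $\lambda$ times by the second family and never by the first. Every other pair is separated $\lambda$ times by the first family and never by the second.
\end{proof}

We call this operation \emph{substituting} the second partition for $w$. Note that the bicliques of the substituted partition contain no vertex outside $W$.

\section{Constructing exact partitions}\label{constructions}

\subsection{Building blocks: affine planes and matchings}\label{blocks}

Let $q$ be a prime. Fix a point $o$ of the affine plane AG$(2,q)$, and let $P$ be the set of the other $q^2-1$ points. Number the parallel classes by $\delta=0,1,\dots,q$. In each class number the lines by $0,1,\dots,q-1$, giving the number $0$ to the line through $o$. For $p\in P$ let $p_\delta$ be the number of the line of class $\delta$ that contains $p$. Two distinct points lie on exactly one common line, hence
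\begin{enumerate}[(P1)]
\item every $p\in P$ has $p_\delta=0$ for exactly one $\delta$,
\item any two distinct $p,p'\in P$ have $p_\delta=p'_\delta$ for exactly one $\delta$.
\end{enumerate}

We also need to split a complete multigraph into small matchings.

\begin{lemma}\label{match}
Let $r\ge2\lambda+1$ be odd. There is a list of $\binom r2$ matchings in $K_r$, each with $\lambda$ edges, such that every edge of $K_r$ belongs to exactly $\lambda$ members of the list.
\end{lemma}

\begin{proof}
Let the vertex set be $\ZZ_r$. For $c\in\ZZ_r$ the pairs $\{x,y\}$ with $x\ne y$ and $x+y=c$ form a matching $F_c$ with $(r-1)/2\ge\lambda$ edges. These $r$ matchings partition the edges of $K_r$. Arrange each $F_c$ in a cyclic order. For each edge of $F_c$, put on the list the $\lambda$ consecutive edges of $F_c$ that start with it.
\end{proof}

\subsection{Extension by an affine plane}\label{extension}

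\noindent{\bf Extension.}
Let $(X_t,Y_t)_{t\in I}$, with index sets $T\subseteq C$, be a $\lambda$-seed of size $m$ on $V$. Let $q$ be a prime and let $P$ be as in Subsection~\ref{blocks}. The new vertex set and index set are
$$V'=P\times V,\qquad I'=\{(\delta,i,t):0\le\delta\le q,\ 1\le i\le q-1,\ t\in I\}.$$
Both have $(q^2-1)m$ elements. Define
\begin{align*}
X'_{\delta,i,t}={}&\{(p,v): p_\delta=i,\ v\in X_t\},\\
Y'_{\delta,i,t}={}&\{(p,v): p_\delta=i,\ v\in Y_t\}\ \cup\ \{(p,v): p_\delta=0,\ v\notin Y_t\}\\
&\cup\ \{(p,v): p_\delta>i\}.
\end{align*}
These two sets are disjoint, since $i\ne0$ and $X_t\cap Y_t=\emptyset$. Finally, let
\begin{align*}
T'={}&\{(\delta,1,t):1\le\delta\le q,\ t\in T\},\\
C'={}&\{(\delta,1,t):1\le\delta\le q,\ t\in C\}\ \cup\ \{(0,i,t):1\le i\le q-1,\ t\in I\setminus C\}.
\end{align*}

\begin{claim}\label{ext}
The Extension is a $q\lambda$-seed of size $(q^2-1)m$.
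\end{claim}

\begin{proof}
\emph{Condition} ii). The vertex $(p,v)$ lies in $X'_{\delta,i,t}$ if and only if $i=p_\delta$ and $v\in X_t$. By (P1) there are $q$ classes with $p_\delta\ne0$, and there are $\lambda$ choices of $t$. This gives $q\lambda$ sets.

\smallskip
\emph{Condition} i). Take distinct vertices $(p,u)$ and $(p',v)$, where $u=v$ is allowed. Put $\sigma=s(u,v)+s(v,u)$, with $s$ referring to the original seed.

Fix $\delta$, and count the pairs $(i,t)$ with $(p,u)\in X'_{\delta,i,t}$ and $(p',v)\in Y'_{\delta,i,t}$. There are none if $p_\delta=0$. Otherwise $i=p_\delta$, and $t$ is one of the $\lambda$ indices with $u\in X_t$. The count is then
$$
\begin{cases}
s(u,v)&\text{if } p'_\delta=p_\delta,\\
\lambda-s(u,v)&\text{if } p'_\delta=0,\\
\lambda&\text{if } p'_\delta>p_\delta,\\
0&\text{if } 0<p'_\delta<p_\delta.
\end{cases}
$$
Add the same count with the two vertices interchanged. The number of bicliques of class $\delta$ that separate the two vertices is therefore
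\begin{equation}\label{cdelta}
c_\delta=
\begin{cases}
0&\text{if } p_\delta=p'_\delta=0,\\
\sigma&\text{if } p_\delta=p'_\delta\ne0,\\
\lambda-s(u,v)&\text{if } p_\delta\ne0,\ p'_\delta=0,\\
\lambda-s(v,u)&\text{if } p_\delta=0,\ p'_\delta\ne0,\\
\lambda&\text{if } p_\delta,p'_\delta\text{ are distinct and nonzero}.
\end{cases}
\end{equation}
We have to show that $\sum_\delta c_\delta=q\lambda$.

If $p=p'$, then $u\ne v$ and $\sigma=\lambda$. By (P1), one class contributes $0$ and the other $q$ contribute $\lambda$ each.

If $p\ne p'$, let $\delta_0$ be the unique class with $p_{\delta_0}=p'_{\delta_0}$. When this common value is $0$, we have $c_{\delta_0}=0$. By (P1) and (P2), the other $q$ classes then fall under the last line of~\eqref{cdelta}, and the sum is $q\lambda$.

When the common value is not $0$, the class where $p$ has value $0$ and the class where $p'$ has value $0$ differ from $\delta_0$. By (P2) they also differ from each other. The remaining $q-2$ classes fall under the last line of~\eqref{cdelta}. Hence
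$$\sum_\delta c_\delta=\sigma+\bigl(\lambda-s(u,v)\bigr)+\bigl(\lambda-s(v,u)\bigr)+(q-2)\lambda=q\lambda.$$

\smallskip
\emph{Condition} iii). Clearly $T'\subseteq C'$ and $|T'|=q\lambda$. Fix a vertex $(p,v)$ and let $y=|\{t\in T:v\in Y_t\}|$. By iii) and ii) for the original seed,
$$|\{t\in C:v\in X_t\}|=\lambda-y,\qquad |\{t\in I\setminus C:v\in X_t\}|=y.$$
Consider the left side of~\eqref{balance} for $(p,v)$, $C'$ and $T'$. A class $\delta$ with $1\le\delta\le q$ contributes
$$
\begin{cases}
(\lambda-y)+y=\lambda&\text{if }p_\delta=1,\\
|T|=\lambda&\text{if }p_\delta>1,\\
|T|-y=\lambda-y&\text{if }p_\delta=0.
\end{cases}
$$
The class $\delta=0$ contributes $y$ if $p_0\ne0$, and nothing if $p_0=0$.

Now apply (P1). If $p_0=0$, each of the classes $1,\dots,q$ contributes $\lambda$, and the total is $q\lambda$. If $p_0\ne0$, exactly one of them contributes $\lambda-y$ instead, and the total is $(q\lambda-y)+y=q\lambda$.
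\end{proof}

\begin{constr}\label{con1}
Take one vertex $v$ and the single biclique $(\{v\},\emptyset)$, and let $T=C=I$. This is a $1$-seed of size $1$. For $\lambda=q_1\cdots q_s$, apply the Extension with $q_1,\dots,q_s$ in turn. By Claim~\ref{ext} the result is a $\lambda$-seed of size $m(\lambda)$. Denote its completion by $\mathcal S_\lambda$.
\end{constr}

For a prime $\lambda$, the partition $\mathcal S_\lambda$ is the familiar one obtained from the parallel classes of AG$(2,\lambda)$, with $\infty$ in the role of $o$.

\thmprog*

\begin{proof}
The case $n=1$ is trivial. By Lemma~\ref{completion}, $\mathcal S_\lambda$ is an exact $\lambda$-partition of order $m(\lambda)+1$. Proposition~\ref{sub} then gives one of order $j\,m(\lambda)+1$ for every $j\ge1$. The lower bound is Proposition~\ref{lower}.
\end{proof}

\subsection{Adding new vertices}\label{adding}

We now add $r$ vertices to a suitable exact partition at the cost of only $r$ bicliques. The pairs of new vertices will be separated by bicliques that are already present. As a side effect, each old vertex gets separated from some of the new ones. Condition~\eqref{balance} makes their number exactly $\lambda$, and this is what allows $r$ further bicliques to finish the partition.

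\begin{constr}\label{con2}
Let $\lambda\ge2$ and $m=m(\lambda)$, and put
$$r=2m-1,\qquad k=\binom r2=(2m-3)m+1.$$
By~\eqref{mbounds} we have $\lambda\le m-1$. So the index sets $T\subseteq C$ of $\mathcal S_\lambda$ satisfy
\begin{equation}\label{room}
r\ge2\lambda+1\qquad\text{and}\qquad r\ge m+\lambda\ge|C|+|T|.
\end{equation}

\smallskip
\emph{Step 1.} Since $k\equiv1\pmod m$, Theorem~\ref{prog} gives an exact $\lambda$-partition of order $k$. Substitute a separate copy of $\mathcal S_\lambda$ for each of its $k$ vertices. The result is an exact $\lambda$-partition on a set
$$U=W_1\cup\dots\cup W_k,\qquad |U|=k(m+1).$$
Here $W_j$ is the vertex set of the $j$th copy. The bicliques of this copy are denoted by $(X^j_t,Y^j_t)_{t\in I}$, and their sides are subsets of $W_j$.

\smallskip
\emph{Step 2.} Let $R$ be a set of $r$ new vertices, and let $M_1,\dots,M_k$ be the matchings on $R$ given by Lemma~\ref{match}. For each $j$ choose $|C|+|T|$ \emph{distinct} elements of $R$,
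$$a^j_t\quad(t\in C)\qquad\text{and}\qquad b^j_t\quad(t\in T),$$
such that the pairs $\{a^j_t,b^j_t\}$, $t\in T$, are the $\lambda$ edges of $M_j$. This is possible by~\eqref{room}. For every $j$, add $a^j_t$ to the side $Y^j_t$ when $t\in C$, and add $b^j_t$ to the side $X^j_t$ when $t\in T$. No other side is changed.

\smallskip
\emph{Step 3.} For $v\in W_j$ let
$$N(v)=\{a^j_t: t\in C,\ v\in X^j_t\}\ \cup\ \{b^j_t:t\in T,\ v\in Y^j_t\}.$$
For each $z\in R$ add the new biclique
$$D_z=\bigl(R\setminus\{z\},\ \{v\in U: z\in N(v)\}\bigr).$$
\end{constr}

\begin{claim}\label{abs}
Construction~\ref{con2} gives an exact $\lambda$-partition of $U\cup R$.
\end{claim}

\begin{proof}
Call the bicliques present after Step~2 \emph{old}. There are $|U|-1$ old bicliques and $|R|$ new ones, as exactness requires. We check the three kinds of pairs.

\smallskip
\emph{Two vertices of $U$.} They are separated $\lambda$ times after Step~1. Step~2 does not change this. No $D_z$ separates them, because only one side of $D_z$ meets $U$.

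\smallskip
\emph{Two vertices of $R$.} No $D_z$ separates them, because only one side of $D_z$ meets $R$. An old biclique meets $R$ on both sides only if it belongs to some copy $j$ and has index $t\in T$. In that case it separates exactly one pair inside $R$, namely $\{a^j_t,b^j_t\}$. So the $j$th copy separates each edge of $M_j$ once, and no other pair inside $R$. By Lemma~\ref{match}, every pair inside $R$ is separated exactly $\lambda$ times in total.

\smallskip
\emph{A vertex $v\in W_j$ and a vertex $w\in R$.} The elements $a^j_t$ and $b^j_t$ chosen for the $j$th copy are distinct. Hence~\eqref{balance}, which holds on all of $W_j$ by Lemma~\ref{completion}, gives
$$|N(v)|=\lambda.$$
The only old bicliques that contain $v$ and meet $R$ are those of the $j$th copy. Again by distinctness, exactly one of them separates $v$ from $w$ if $w\in N(v)$, and none does if $w\notin N(v)$.

The new biclique $D_z$ separates $v$ from $w$ if and only if $z\in N(v)\setminus\{w\}$. The total is therefore $1+(\lambda-1)$ if $w\in N(v)$, and $0+\lambda$ if $w\notin N(v)$.
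\end{proof}

\thmsecond*

\begin{proof}
By Claim~\ref{abs}, it remains to compute the order in Construction~\ref{con2}:
$$k(m+1)+r=(2m-1)(m-1)(m+1)+(2m-1)=(2m-1)m^2.$$
\end{proof}

\thmmain*

\begin{proof}
Put $m=m(\lambda)$ and $M=2m^3-m^2-1$. By Theorems~\ref{prog} and~\ref{second}, there are exact $\lambda$-partitions of orders $m+1$ and $M+1$.

Let $n\ge2m^4$, and choose $j\in\{0,\dots,m-1\}$ with $n-1+j\equiv0\pmod m$. Since $M\equiv-1\pmod m$, the number $n-1-jM$ is divisible by $m$. It is nonnegative because $jM<2m^4$. Thus $n-1=im+jM$ with integers $i,j\ge0$, and Proposition~\ref{sub} gives an exact $\lambda$-partition of order $n$. Proposition~\ref{lower} supplies the lower bound. The last assertion follows from~\eqref{mbounds}.
\end{proof}

\section{Open problems}\label{open}

Let $n_0(\lambda)$ be the least integer such that $\bp(\lambda K_n)=n-1$ for all $n\ge n_0(\lambda)$. A biclique on $n$ vertices has at most $n^2/4$ edges. An exact $\lambda$-partition of order $n\ge2$ therefore satisfies $\lambda\binom n2\le(n-1)n^2/4$, that is, $n\ge2\lambda$. With Theorem~\ref{main} this gives
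$$2\lambda\le n_0(\lambda)\le2\lambda^8\qquad(\lambda\ge2).$$

\begin{problem}
Determine the order of magnitude of $n_0(\lambda)$. Is it linear in $\lambda$?
\end{problem}

The precise value is likely to be hard to find. In an exact partition of order $2\lambda$ every biclique must split the whole vertex set into two equal parts, so such a partition exists if and only if there is a Hadamard matrix of order $2\lambda$.

For orders below the threshold, Corollary~\ref{const} bounds the excess over $n-1$ by $\lambda^2$. The excess is $\lambda-1$ when $n=2$.

\begin{problem}
Is there an absolute constant $c$ such that $\bp(\lambda K_n)\le n+c\lambda$ for all $n$ and $\lambda$?
\end{problem}

\end{document}
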